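# The full 2-idempotent completion of Soergel bimodules

Claude

*Autonomous unpublished manuscript*

**Abstract.** Recio proved that singular Soergel bimodules form a partial 2-categorical idempotent completion of Soergel bimodules, and asked whether it is the full one. We describe the full completion for every Coxeter system: each separable algebra in Soergel bimodules is a product of matrix algebras over parabolic invariant rings. We then show that, even allowing direct sums, singular Soergel bimodules exhaust the completion only in rank at most one. For finite groups we determine exactly which parabolic types carry new objects. We also find a distinguished involution in $S_5$ whose Soergel bimodule admits no separable algebra structure.

## 1. Introduction

Let $(W,S)$ be a Coxeter system with $S$ finite, and let $k$ be algebraically closed of characteristic $0$. Let $V$ be a reflection faithful realization: $W$ acts faithfully, and the elements whose fixed space is a hyperplane are exactly the reflections. Put $R=\operatorname{Sym}V$, with $V$ in degree $2$, and $Q=\operatorname{Frac}R$.

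The letters $I,J$ denote subsets of $S$ generating finite subgroups $W_I,W_J$, and $R^J=R^{W_J}$. Let $\mathcal S$ be the category of Soergel bimodules with degree-zero maps. We often write tensor products by juxtaposition. The bimodule $B_s$ is $R\otimes_{R^s}R$, shifted to be generated in degree $-1$.

A unital algebra $A$ in $\mathcal S$ is *separable* if $A\otimes_RA\to A$ has an $A$-bimodule section. The 2-idempotent completion $\mathrm{Kar}^2\mathcal S$ has the separable algebras as objects, and the bimodules between them that lie in $\mathcal S$ as 1-morphisms [DR]. This agrees with the non-unital definition; see [GJF, Theorem 3.3.3] and [Rec, §2]. Call an object *connected* if it is nonzero and not a product of two nonzero algebras.

### Previous results

Recio [Rec, Theorem A] proved that Williamson's singular Soergel bimodules [W] have the same completion as $\mathcal S$, and so embed fully faithfully in $\mathrm{Kar}^2\mathcal S$. The object $R^J$ goes to $\operatorname{End}_{R^J}(R)$. We call the objects equivalent to these *parabolic*. In [Rec, §4.2] she asks:

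1. Is this embedding an equivalence for any nontrivial $(W,S)$?
2. Is it an equivalence for $S_n$ with $n\le 3$?
3. For a distinguished involution $d$, is the indecomposable Soergel bimodule $B_d$ a separable Frobenius algebra?

Products such as $R\times R$ are a trivial obstruction, so the substance of the first two questions is whether every connected object is parabolic. Recio answered the third question positively for $S_n$ with $n\le4$, and all her examples are parabolic.

For finite $W$, the bimodule $B_d$ is known to be separable Frobenius in a cell subquotient of $\mathcal S$ [MMMTZ]; see [MMV] for recent work on infinite $W$. I know of no earlier structure theorem for separable algebras in $\mathcal S$ itself, and of no earlier non-parabolic connected example.

### New results

For a bimodule $M$ that is free of finite rank as a right $R^J$-module, write $M^*=\operatorname{Hom}_{R^J}(M,R^J)$.

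**Definition.** A graded $(R,R^J)$-bimodule $M$, free of finite rank over $R^J$, is *endo-Soergel of type $J$* if:

- **(E1)** $A_M:=\operatorname{End}_{R^J}(M)=M\otimes_{R^J}M^*$ is a Soergel bimodule.
- **(E2)** $R^J$ is a direct summand of $M^*\otimes_RM$.
- **(E3)** $M\otimes_{R^J}Q=\bigoplus_{w\in W}U_w$, where $f\in R$ acts on $U_w$ as the scalar $w(f)$, and $m_M(w):=\dim_QU_w$ is weakly decreasing in the Bruhat order.

Condition (E3) is a normalization that makes $J$ unique. The basic example is $M=R$, where $m_M$ is the indicator function $1_{W_J}$.

**Theorem 1 (the full completion).** *Let $(W,S)$ be arbitrary.*

*(a) The separable algebras in $\mathcal S$ are, up to isomorphism, exactly the finite products of algebras $A_M$ with $M$ endo-Soergel.*

*(b) Let $M,M'$ be endo-Soergel of types $J,J'$. The category of 1-morphisms $A_M\to A_{M'}$ is equivalent to the category of graded $(R^{J'},R^J)$-bimodules $X$ with $M'XM^*\in\mathcal S$. Composition is the tensor product.*

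*(c) $A_M$ and $A_{M'}$ are equivalent if and only if $J=J'$ and $M\oplus M'$ is endo-Soergel. In particular, $A_M$ is parabolic if and only if $M$ is a singular Soergel bimodule.*

So every connected object has a well-defined *type* $J$, and its centre is $R^J$. The completion produces no new rings, but it does produce new objects.

**Theorem 2.** *If $|S|\le1$, every connected object is parabolic. If $|S|\ge2$, there are infinitely many pairwise inequivalent connected objects of type $\emptyset$. For any distinct $s,t\in S$, the bimodule*
$$R\oplus B_sB_t\oplus B_tB_s$$
*carries the structure of a connected, non-parabolic separable algebra.*

**Theorem 3.** *Let $W$ be finite. If $R^J$ is generated by one element as an $R^W$-algebra, every connected object of type $J$ is parabolic. Otherwise there are infinitely many pairwise inequivalent connected objects of type $J$.*

For $S_n$, the first case consists of the compositions $(n)$, $(1,n-1)$ and $(n-1,1)$.

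**Corollary 4.** *A connected separable algebra of type $J$ has rank $|W_J|r^2$ over $R$, for some integer $r$. For the distinguished involution $d=45312\in S_5$, no shift of $B_d$ is a separable algebra.*

These results answer the three questions. Corollary 4 does not contradict the Klein–Elias–Hogancamp conjecture in the form stated in [EH], which asks only for a Frobenius structure. For types with infinitely many objects, we do not list all endo-Soergel bimodules.

The definition above is modelled on Dade's capped endo-permutation modules [D], and the examples adapt Alperin's relative syzygies [A]. Localizing Soergel bimodules at a root goes back to [S, §6].

## 2. Preliminaries

We use the following standard facts from [S, W].

- Finitely generated graded bimodules satisfy Krull–Schmidt.
- Each $B\in\mathcal S$ is free of finite rank on both sides. Moreover $B_Q:=Q\otimes_RB\cong B\otimes_RQ$ equals $\bigoplus_wB_Q^w$, where $bf=w(f)b$ on $B_Q^w$. The *support* of $B$ is the finite set of $w$ with $B_Q^w\neq0$.
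- Up to shift, the indecomposables of $\mathcal S$ are the $B_w$. The support of $B_w$ has greatest element $w$.
- For $J\subset I$, the extension $R^I\subset R^J$ is graded Frobenius. Hence singular Soergel bimodules are closed under duals.
- The singular Soergel $(R,R)$-bimodules are the objects of $\mathcal S$. Up to shift there are $|W/W_J|$ indecomposable singular Soergel $(R,R^J)$-bimodules.

For a reflection $t$, let $\alpha_t\in V$ span its $(-1)$-eigenspace. For a height-one prime $\mathfrak p\subset R$, consider the group
$$G_{\mathfrak p}=\{w\in W: w(f)\equiv f \bmod \mathfrak p\text{ for all }f\in R\}.$$
If $w\in G_{\mathfrak p}$, then $(w-1)V\subset\mathfrak p\cap V$, which has dimension at most one. So every non-identity element of $G_{\mathfrak p}$ is a reflection, and taking determinants gives $|G_{\mathfrak p}|\le2$. Thus $G_{\mathfrak p}=\{e,t\}$ if $\mathfrak p=(\alpha_t)$, and $G_{\mathfrak p}$ is trivial otherwise.

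We also use the real geometric representation of $W$. There $\beta_t$ denotes the positive root of $t$, and $w<tw$ if and only if $w^{-1}\beta_t>0$.

For an $R$-bimodule $B$ and $y\in W$, put
$$B_{[y]}=B/\operatorname{span}\{bf-y(f)b: b\in B,\ f\in R\}.$$

**Lemma 5.** *Let $B\in\mathcal S$, let $\mathfrak p$ be a height-one prime, and let $y$ be minimal in $G_{\mathfrak p}y$. Then $R_{\mathfrak p}\otimes_RB_{[y]}$ is a torsion-free $R_{\mathfrak p}$-module.*

*Proof.* We may assume that $B$ is a product of $B_s$'s. Put $D=R_{\mathfrak p}$, and let $D_w$ be $D$ with the right action twisted by $w$. Then
$$D_wB_s\cong\{(a,b)\in D_w\oplus D_{ws}: a\equiv b \bmod w(\alpha_s)\}.$$
Also $(D_y)_{[y]}=D$, and $(D_w)_{[y]}=0$ for $w\notin G_{\mathfrak p}y$. If $G_{\mathfrak p}$ is trivial, $D\otimes_RB$ is a sum of $D_w$'s and we are done.

Let $\mathfrak p=(\alpha_t)$ and $P_w=D\otimes_{D^t}D_w$. If $ws=tw$, then $D_wB_s\cong P_w$ and $P_wB_s\cong P_w^{\oplus2}$. Otherwise $D_wB_s\cong D_w\oplus D_{ws}$ and $P_wB_s\cong P_w\oplus P_{ws}$; in this case $w<tw$ implies $ws<tws$. By induction, $D\otimes_RB$ is a sum of $P_w$'s and of $D_w$'s with $w<tw$.

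For such $w$, the module $(D_w)_{[y]}$ is $D$ or $0$. The bimodule $P_w$ is cyclic, surjects onto both $D_w$ and $D_{tw}$, and is an extension of one by the other. So $(P_w)_{[y]}$ is $D$ if $y\in\{w,tw\}$, and $0$ otherwise. ∎

**Averaging.** A separable algebra $A$ has an element $\sum a_i\otimes b_i\in A\otimes_RA$ that commutes with $A$ and satisfies $\sum a_ib_i=1$. If $f$ is an $R$-linear map between left $A$-modules, then $x\mapsto\sum a_if(b_ix)$ is $A$-linear. Hence an extension of $A$-modules that splits over $R$ splits over $A$.

**Lemma 6.** *Let $M\ne0$ satisfy (E1). Then $A_M$ is separable if and only if (E2) holds.*

*Proof.* Under the Morita equivalence between $A_M$ and $R^J$, the multiplication $A_M\otimes_RA_M\to A_M$ corresponds to the evaluation $\mathrm{ev}:M^*\otimes_RM\to R^J$. So separability means that $\mathrm{ev}$ splits. By adjunction, every bimodule map $M^*\otimes_RM\to R^J$ equals $\mathrm{ev}\circ(f\otimes1)$ for a bimodule endomorphism $f$ of $M^*$. If any such map splits, so does $\mathrm{ev}$. ∎

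## 3. The structure of a separable algebra

Lemma 6 gives one direction of Theorem 1(a). For the other, fix a nonzero separable algebra $A$ in $\mathcal S$, and put $n=\dim V$.

### Step 1. The generic fibre

The ring $A_Q$ is semisimple, by averaging. Right multiplication embeds its opposite ring in a matrix ring over $Q$, so it satisfies a polynomial identity. By Kaplansky's theorem, its simple factors are finite-dimensional over their centres.

Let $\Sigma$ be a simple factor, with centre $E$, and write $\Sigma\otimes_E\bar E=\operatorname{End}_{\bar E}(U)$. Decompose $U$ into generalized weight spaces $U_\psi$ for $Q$. The weights $\psi$ are $k$-embeddings $Q\to\bar E$.

We have $\Sigma=\bigoplus_w\Sigma^w$, where $\Sigma^w=\Sigma\cap A_Q^w$. The pairs of left and right weights on $\Sigma^w\otimes_E\bar E$ have the form $(\psi,\psi w)$. So for any two weights $\psi,\psi'$ there is a unique $w$ with $\psi'=\psi w$, and
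$$\operatorname{Hom}(U_{\psi'},U_\psi)\subset\Sigma^w\otimes_E\bar E.$$
Taking $\psi'=\psi$ shows that $Q$ commutes with $\operatorname{End}(U_\psi)$, and so acts on $U_\psi$ by scalars.

Fix any $\phi$ in the $W$-orbit containing the weights. Put $U_w=U_{\phi w}$ and $m(w)=\dim U_w$. The group $\operatorname{Gal}(\bar E/E)$ permutes the weights and preserves their multiplicities. Hence $\sigma\phi=\phi h_\sigma$ defines a homomorphism $\sigma\mapsto h_\sigma$ onto a subgroup $H\subset W$, and
$$m(hw)=m(w)\qquad(h\in H).$$
Since $m$ has finite nonempty support, $H$ is finite. The field $K=E\,\phi(Q)$ is Galois over $E$ with group $H$. It is also finite over $\phi(Q)$, being a quotient of the finite-dimensional $Q$-algebra $QE\subset\Sigma$.

Let $\tilde R$ be the integral closure of $\phi(R)$ in $K$, and put $Z=\tilde R^H=\tilde R\cap E$. Then $Z$ is a normal affine domain of dimension $n$. The commutative ring $C=RZ\subset\Sigma$ embeds in a finite product of copies of $\tilde R$. So $C$ is finite over both $R$ and $Z$.

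### Step 2. The centre

Let $\mathsf Z$ be the product of the rings $Z$ over all simple factors, and put $A'=A\mathsf Z\subset A_Q$. We show that $A'=A$. The conductor $\mathfrak c=\{a\in A:\mathsf Za\subset A\}$ is a two-sided ideal of $A'$.

Fix a height-one prime $\mathfrak p\subset R$. The left $R$-module $A'$ is finitely generated and torsion-free, hence free at all height-one primes. By prime avoidance there is $r\in R$, outside $w\mathfrak p$ for all $w\in\operatorname{supp}A$, such that left multiplication by $r$ on $A'$ factors through a free module.

Put $r'=\prod_{w\in\operatorname{supp}A}w^{-1}(r)$, so $r'\notin\mathfrak p$. The product over $w\in\operatorname{supp}A$ of the operators $x\mapsto x\,w^{-1}(r)-rx$ is zero. So right multiplication by $r'$ factors through left multiplication by $r$. Therefore
$$xr'=\sum_jf_j(x)x_j\qquad(x\in A')$$
for some $x_j\in A'$ and left $R$-linear maps $f_j:A'\to R$.

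The averages $g_j(x)=\sum_ia_if_j(b_ix)$ are $A$-linear maps $A'\to A$. Clearing denominators gives $g_j(z)=zg_j(1)$ for $z\in\mathsf Z$, so $g_j(1)\in\mathfrak c$. Hence
$$r'=\sum_ia_ib_ir'=\sum_jg_j(1)x_j\in\mathfrak c.$$
Thus $A'\subset AR_{\mathfrak p}$ for every $\mathfrak p$. As $A$ is a free right $R$-module, $A'=A$.

In particular $A$ contains the central idempotents of $A_Q$. They have degree $0$, being idempotents of a $\mathbb Z$-graded commutative ring. So $A$ is a product of separable algebras in $\mathcal S$, one for each $\Sigma$.

**From now on assume $A_Q=\Sigma$.** Then $A$ is finite over $C$, hence over $Z$, and $A\otimes_ZE=\Sigma$. Since $Z$ is normal, it is the centre of $A$.

### Step 3. $A$ is Azumaya in codimension one

Let $\mathfrak q\subset Z$ be a height-one prime. A finite $C$-module whose support over $R$ has dimension at most $n-2$ vanishes when localized at $\mathfrak q$. We use this twice.

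First, let $N$ be a left ideal of $A$ and $Y$ a finitely generated $A$-module. By averaging, $\operatorname{Ext}^1_A(N,Y)$ embeds $Z$-linearly in the finite $C$-module $\operatorname{Ext}^1_R(N,Y)$. The latter has support of dimension at most $n-2$, because $N$ is torsion-free over $R$. So $N_{\mathfrak q}$ is projective, and $A_{\mathfrak q}$ is a hereditary order.

Second, $a\mapsto\sum b_iaa_i$ is a well-defined $Z$-linear section of the projection $A_{[e]}=A/[R,A]\to A/[A,A]$. By Lemma 5, the $R$-torsion of $A_{[e]}$ has support of dimension at most $n-2$. In a finite $C$-module, $R$-torsion and $Z$-torsion coincide. So $(A/[A,A])_{\mathfrak q}$ is torsion-free.

Let $O$ be the completed strict henselization of $Z_{\mathfrak q}$, with fraction field $F$, algebraically closed residue field $\kappa$, and uniformizer $\pi\in Z$. The radical of $A_O=A\otimes_ZO$ is extended from $A_{\mathfrak q}$, so it is projective and $A_O$ is hereditary.

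The Brauer group of $F$ is trivial. By the structure theorem for hereditary orders [Rei, §39], $A_O$ consists of the matrices over $O$ that are block upper triangular modulo $\pi$, with say $b$ diagonal blocks. The module $A_O/[A_O,A_O]$ is free of rank one and surjects onto $\kappa^b$. So $b=1$, and
$$A_O=\operatorname{End}_O(L)$$
for a nonzero free $O$-module $L$. We record a consequence:

$$L/\pi^2L\to L/\pi L\ \text{ has no $R$-linear section.}\tag{$*$}$$

Otherwise averaging would give an $A$-linear section. Since $\pi\in A$, its image would be killed by $\pi$, and would therefore lie in the kernel $\pi L/\pi^2L$.

### Step 4. Ramification and signs

**Proposition 7.** *The extension $\phi(R)\subset\tilde R$ is unramified at every height-one prime. For each reflection $t\notin H$ there is a sign $\varepsilon_t$ such that*
$$\varepsilon_t\,\bigl(m(w)-m(tw)\bigr)\ge0\quad\text{for all }w<tw,$$
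*with strict inequality for some $w$.*

*Proof.* Let $\mathfrak P\subset\tilde R$ have height one, and put $\mathfrak p=\phi^{-1}(\mathfrak P)$ and $\mathfrak q=\mathfrak P\cap Z$. Take $O,F,\pi,L$ as in Step 3. Let $v$ be the valuation on $\bar F$ with $v(\pi)=1$. Embed $\bar E$ in $\bar F$ over $E$ so that $v$ is centred at $\mathfrak P$.

Two weights $\phi w,\phi w'$ have the same reduction $R\to\kappa$ exactly when $w'\in G_{\mathfrak p}w$. Since $O$ is complete, we get an $R$-stable decomposition $L=\bigoplus L_w$. Here $w$ runs over the minimal representatives of $G_{\mathfrak p}\backslash W$, and the weights of $L_w$ lie in $\phi G_{\mathfrak p}w$.

*Case 1: $G_{\mathfrak p}$ is trivial.* Then $R$ acts on $L_w$ by scalars through $\phi w$. So $\phi(R)\subset O$ and $K\subset F$. If $\mathfrak P$ were ramified over $\mathfrak p$, then $\phi(\mathfrak p)\subset\pi^2O$. Each $L_w/\pi^2L_w$ would then be a vector space over the residue field of $w^{-1}\mathfrak p$, contradicting $(*)$.

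*Case 2: $\mathfrak p=(\alpha_t)$.* For $w<tw$, put $t_w=w^{-1}tw$ and $x_w=w^{-1}(\alpha_t)$. Then $R=R^{t_w}\oplus R^{t_w}x_w$, and $R^{t_w}$ acts on $L_w$ by scalars through $\phi w$. In particular $\phi(R^t)\subset O$. Let $x\in\operatorname{End}_O(L)$ act on each $L_w$ as $x_w$. Then
$$x^2=\delta:=\phi(\alpha_t)^2\in\pi O.$$

We claim that the cokernel of $\operatorname{ad}x$ on $\operatorname{End}_O(L)$ is torsion-free over $O$. Consider the summand $\operatorname{Hom}_O(L_w,L_u)$, and put $y=u^{-1}w$. For $f\in R^{t_w}$, the relation $bf=y(f)b$ holds identically on this summand. Also $y(x_w)=x_u$. So the cokernel of $\operatorname{ad}x$ on it is $\operatorname{Hom}_O(L_w,L_u)_{[y]}$. This is a direct summand of
$$\bigl(R_{(x_u)}\otimes_RA_{[y]}\bigr)\otimes_ZO.$$
Now $\beta_{t_u}=u^{-1}\beta_t$ and $y^{-1}\beta_{t_u}=w^{-1}\beta_t>0$, so $y<t_uy$. By Lemma 5 and the flatness of $O$ over $Z$, left multiplication by $x_u$ is injective on this cokernel. Its square is $\delta$, and the claim follows.

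Let $\Gamma=O[T]/(T^2-\delta)$ act on $L$ by $T\mapsto x$. If $l\in L_w$ and $xl\notin\pi L_w$, then $l$ and $xl$ are independent modulo $\pi$. So $\Gamma l\cong\Gamma$ is an $O$-summand of $L_w$. It is a $\Gamma$-summand, because $\Gamma\cong\operatorname{Hom}_O(\Gamma,O)$. Repeating this gives $R$-stable decompositions
$$L_w=L_w^{\rm fr}\oplus L'_w,\qquad L_w^{\rm fr}\text{ free over }\Gamma,\qquad xL'_w\subset\pi L'_w.$$
Put $L'=\bigoplus L'_w$. By the claim, $[x,\operatorname{End}L']$ is an $O$-summand of $\operatorname{End}L'$. It lies in $\pi\operatorname{End}L'$, so it is zero. Therefore **$x$ acts on all of $L'$ as a single scalar $\pm\phi(\alpha_t)$.**

If $v(\delta)\ge2$, then $L_w/\pi^2L_w$ is a module over
$$R_{(x_w)}/(x_w^2)=\kappa_w[x_w]/(x_w^2),\qquad\kappa_w=\operatorname{Frac}\bigl(R^{t_w}/(x_w^2)\bigr).$$
The module $L^{\rm fr}_w/\pi$ is free over this ring, so $L^{\rm fr}_w/\pi^2\to L_w^{\rm fr}/\pi$ splits over $R$.

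If $v(\delta)\ge3$ and $L'\neq0$, the scalar $\pm\phi(\alpha_t)$ lies in $O$, hence in $\pi^2O$. Then $x_w$ kills $L'_w/\pi^2$, and $L'_w/\pi^2\to L'_w/\pi$ splits too.

By $(*)$, only two possibilities remain.

- **$v(\delta)=1$.** Then $K\subset F(\sqrt\delta)$, and $\phi(\alpha_t)=\sqrt\delta$ is a uniformizer at $\mathfrak P$. The nontrivial automorphism of $F(\sqrt\delta)/F$ carries $\phi$ to $\phi t$, so $t\in H$.
- **$v(\delta)=2$ and $L'\ne0$.** Then $\phi(\alpha_t)\in O$, so $K\subset F$ and $\phi(\alpha_t)$ is again a uniformizer at $\mathfrak P$. Write $x|_{L'}=\varepsilon_t\phi(\alpha_t)$. The two eigenvalues of $x$ occur equally often on $L_w^{\rm fr}$, so $m(w)-m(tw)=\varepsilon_t\operatorname{rank}L'_w$ for all $w<tw$.

This proves both assertions. ∎

By purity of the branch locus, $\tilde R$ is finite étale over $\phi(R)$. Affine space over $k$ is simply connected. Hence $\tilde R=\phi(R)$ and $Z=\phi(R^H)$.

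### Step 5. $H$ is parabolic

The Tits cone is convex, the closed fundamental chamber is a fundamental domain for it, and the stabilizers of points of that chamber are standard parabolic subgroups [H, §5.13]. Choose $\rho$ in the open fundamental chamber, and put
$$\lambda=\sum_wm(w)\,w\rho.$$
This point lies in the Tits cone and is fixed by $H$. For a reflection $t$,
$$\langle\lambda,\beta_t\rangle=\sum_{w<tw}\bigl(m(w)-m(tw)\bigr)\langle\rho,w^{-1}\beta_t\rangle.\tag{1}$$
If $t\notin H$, Proposition 7 shows that this is nonzero, with sign $\varepsilon_t$. So every reflection fixing $\lambda$ lies in $H$. The stabilizer of $\lambda$ is generated by reflections, so
$$\operatorname{Stab}_W(\lambda)=H.\tag{2}$$

Replacing $\phi$ by $\phi g$ replaces $\lambda$ by $g^{-1}\lambda$. Choose $\phi$ so that $\lambda$ lies in the closed fundamental chamber. Then $H=W_J$ for some $J$, and every $\varepsilon_t$ is $+$. Thus $m$ is weakly decreasing in the Bruhat order, and $\phi$ identifies $Z$ with $R^J$.

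### Step 6. Splitting

The identification $Z\cong R^J$ is graded. Indeed, a weight $\phi w$ gives a homomorphism $C\to\phi(R)\cong R$ that restricts to $w$ on $R$ and to this identification on $Z$. Its kernel is a minimal prime of the graded ring $C$, hence homogeneous.

The $C$-module $A$ is free over $R$, so it is maximal Cohen–Macaulay. It is therefore graded free over the polynomial ring $Z$. By Step 3, the determinant of $A\otimes_ZA^{\rm op}\to\operatorname{End}_Z(A)$ lies in no height-one prime. So $A$ is Azumaya over $Z$, and $A/Z_+A$ is a graded matrix algebra over $k$.

A $\mathbb Z$-grading on a matrix algebra comes from a grading of its simple module, so $A/Z_+A$ has a rank-one idempotent of degree $0$. Lift it to an idempotent $\epsilon$ of the finite-dimensional algebra $A_0$, and put $M=A\epsilon$. Then $M$ is graded free over $Z$. The map $A\to\operatorname{End}_Z(M)$ is an isomorphism modulo $Z_+$, hence an isomorphism.

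So $M$ satisfies (E1). It satisfies (E2) by Lemma 6, and (E3) by Steps 1 and 5. This proves Theorem 1(a). ∎

## 4. Equivalences and ranks

Theorem 1(b) is now Morita theory: $X\mapsto M'XM^*$ is an equivalence from graded $(R^{J'},R^J)$-bimodules to graded $(A_{M'},A_M)$-bimodules, compatible with tensor products.

When $M$ is endo-Soergel of type $J$, we apply §3 to $A_M$ with $E=\operatorname{Frac}R^J$ and with $\phi$ the inclusion $Q\subset\bar E$. Then $H=W_J$ and $m=m_M$. Write $\lambda_M$ for the resulting point $\lambda$.

**Lemma 8.** *Let $M$ be endo-Soergel of type $J$, and suppose that $M\oplus N$ satisfies (E1). Then $M\oplus N$ is endo-Soergel, and all its direct summands satisfy (E3).*

*Proof.* The bimodule $M\oplus N$ inherits (E2). So §3 applies to $A_{M\oplus N}$, with the same $\phi$ and with $L=(M\oplus N)\otimes_{R^J}O$. Step 1 gives the weight decomposition of every summand. The multiplicities of a summand are invariant under $W_J$, by Galois symmetry.

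Let $t\notin W_J$ be a reflection, and let $M\oplus N=N_1\oplus N_2$. In the proof of Proposition 7, split off the free parts separately in $N_1$ and $N_2$. The operator $x$ is still a single scalar on the remainder. So the numbers $m_{N_1}(w)-m_{N_1}(tw)$, for $w<tw$, are zero or have the sign $\varepsilon_t$ belonging to $M\oplus N$.

For $N_1=M$ these numbers are nonnegative, and they are not all zero by Proposition 7 for $A_M$. Hence $\varepsilon_t=+$. ∎

**Proof of Theorem 1(c).** If $J=J'$ and $M\oplus M'$ is endo-Soergel, then $M'M^*$ and $MM'^*$ are mutually inverse 1-morphisms.

Conversely, an equivalence is given by an invertible graded $(R^{J'},R^J)$-bimodule $X$. Up to shift, $X$ is $R^J$ with left action through an isomorphism $\theta:R^{J'}\to R^J$. Put $N=M'X$. Both $NM^*$ and $MN^*$ lie in $\mathcal S$, so $M\oplus N$ satisfies (E1). By Lemma 8, $N$ satisfies (E3).

Extend $\theta$ to an embedding $\tilde\theta:Q\to\bar Q$. The weights of $N$ are the $\tilde\theta w$, with multiplicities $m_{M'}(w)$. So $\tilde\theta$ is an element $g\in W$, and $\lambda_N=g\lambda_{M'}$. By (1) and (E3), both $\lambda_N$ and $\lambda_{M'}$ lie in the closed fundamental chamber. Hence they are equal, and (2) gives $g\in W_{J'}$. So $\theta$ is the identity, $J=J'$, and $N$ is a shift of $M'$. Lemma 8 shows that $M\oplus M'$ is endo-Soergel.

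Finally take $M'=R$. If $M$ is singular Soergel, then $M\oplus R$ satisfies (E1). Conversely, if $MR^*\in\mathcal S$, then its restriction to an $(R,R^J)$-bimodule is singular Soergel and has $M$ as a summand. ∎

**Proof of Corollary 4.** The function $m_M$ is $W_J$-invariant, so $M$ has rank $|W_J|r$ over $R^J$ for some integer $r$. Thus $A_M$ has rank $|W_J|^2r^2$ over $R^J$. Comparing Hilbert series, its rank over $R$ is $|W_J|r^2$.

The rank of $B_d$ is $\sum_yP_{y,d}(1)$ [EW]. The Kazhdan–Lusztig polynomials $P_{y,d}$ record the local intersection cohomology of the Schubert variety of $d$.

For $d=45312$ this variety is $\{F_\bullet:F_1\subset\mathbb C^4,\ \mathbb C^1\subset F_4\}$. It is a bundle, with fibre the flag variety of $\mathbb C^3$, over
$$\{([x_0:\dots:x_3],[y_1:\dots:y_4])\in\mathbb P^3\times\mathbb P^3:\ x_1y_1+x_2y_2+x_3y_3=0\}.$$
This base has $13$ torus-fixed points. Twelve are smooth. At the remaining one, the base is locally the cone over a smooth four-dimensional quadric, which contributes $1+q^2$.

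So $B_d$ has rank $6\cdot14=84$. As $B_d$ is indecomposable, any separable algebra structure on a shift of it would be connected. But $7$ divides $84$ exactly once and does not divide $|S_5|$, so $84\neq|W_J|r^2$. ∎

## 5. Non-parabolic objects

Let $Z=R^J$, and let $I_1,\dots,I_r$ strictly contain $J$, with $r\ge1$. Put
$$Y_i=R^{I_i},\qquad X_i=Z\otimes_{Y_i}Z,\qquad X=\bigoplus_iX_i.$$
Define $\Omega$ as the kernel of the sum of the multiplication maps. We have dual exact sequences of $Z$-bimodules
$$0\to\Omega\to X\to Z\to0,\qquad\qquad0\to Z\to X^*\to\Omega^*\to0.\tag{3}$$
Write $\Omega^n$ for the $n$-th tensor power, and put $M_n=R\otimes_Z\Omega^n$.

**Lemma 9.** *For $n\ge0$, the bimodule $M_n$ satisfies (E1) and (E2), and $Z$ is a summand of $\Omega^n(\Omega^n)^*$.*

*Proof.* Call a sequence *left split* if it splits as a sequence of $(Y_i,Z)$-bimodules for every $i$. Define *right split* symmetrically.

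The first sequence in (3) is both left and right split, using $z\mapsto1\otimes z$ and $z\mapsto z\otimes1$. Dualizing its left splittings shows that the second is right split. The Frobenius property gives $N^*\cong\operatorname{Hom}_{Y_i}(N,Y_i)$ naturally, up to shift. So dualizing the right splittings shows that the second sequence is also left split. The Frobenius property also shows that $X_i^*$ is a shift of $X_i$.

Let $\mathcal P$ consist of the summands of sums of shifts of positive tensor powers of $X$. Its objects are singular Soergel bimodules. Both sequences (3) split after tensoring with $X$ on either side. So $\mathcal P$ is stable under tensoring with $\Omega$ or $\Omega^*$ on either side.

By adjunction, a map out of $X_iN=Z\otimes_{Y_i}N$ lifts along any surjection that splits over $(Y_i,Z)$. So Schanuel's lemma applies to the two left split surjections $X^*\to\Omega^*$ and $X\Omega^*\to\Omega^*$. Together with its mirror image, it gives
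$$\Omega\Omega^*\oplus X^*\cong Z\oplus X\Omega^*,\qquad\Omega^*\Omega\oplus X^*\cong Z\oplus\Omega^*X.\tag{4}$$

The bimodule $Z$ is not in $\mathcal P$. Otherwise the lifting property would split some $X_i\to Z$, whereas $X_i$ is cyclic, hence indecomposable, and has rank greater than one.

By Krull–Schmidt, $\Omega\Omega^*$ and $\Omega^*\Omega$ both have the form $Z\oplus P$ with $P\in\mathcal P$. By induction, so do $\Omega^n(\Omega^n)^*$ and $(\Omega^n)^*\Omega^n$. Hence $M_nM_n^*=R\,\Omega^n(\Omega^n)^*R^*$ is a Soergel bimodule. Since $Z$ is a summand of the $Z$-bimodule $R^*$, it is also a summand of $M_n^*\otimes_RM_n=(\Omega^n)^*R^*\Omega^n$. ∎

Suppose that $M_a$ and $M_b$ satisfy (E3), with $a>b$. Theorem 1(c) and Lemma 9 give
$$A_{M_a}\simeq A_{M_b}\ \Longrightarrow\ M_aM_b^*\in\mathcal S\ \Longrightarrow\ R\,\Omega^{a-b}R^*\in\mathcal S.\tag{5}$$

**Proposition 10.** *Let $J\subset I$, and suppose that $R^J$ is not generated by one element as an $R^I$-algebra. Then there are infinitely many pairwise inequivalent connected objects of type $J$.*

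*Proof.* Take $r=1$ and $I_1=I$. There are exact sequences
$$0\to M_{n+1}\to M_n\otimes_{R^I}Z\to M_n\to0.$$
After applying $-\otimes_ZQ$, the middle term is a sum of copies of $R\otimes_{R^I}Q$. So $m_{M_{n+1}}+m_{M_n}$ is a multiple of $1_{W_I}$. For even $n$ we get $m_{M_n}=1_{W_J}+a_n1_{W_I}$, and $a_n\ge0$ because $J\ne I$. So $M_n$ satisfies (E3) for even $n$.

The algebra $\Lambda=Z/R^I_+Z$ is an Artinian complete intersection. By Nakayama's lemma its embedding dimension $c$ is at least $2$. Let $K_n$ be the $n$-th minimal syzygy of $k$ over $\Lambda$. It is indecomposable, because $\Lambda$ is self-injective. By Tate's resolution [T], it needs $\binom{n+c-1}{c-1}$ generators. So $\dim K_n\to\infty$.

The exact sequences above split as sequences of left $R$-modules, and applying $k\otimes_R-$ makes their middle terms free over $\Lambda$. Hence $K_n$ is a summand of the right $Z$-module $k\otimes_RM_n$. It is therefore also a summand of $k\otimes_RR\,\Omega^nR^*$.

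If $R\,\Omega^nR^*\in\mathcal S$, then its support lies in $W_I$, because $R^I$ acts centrally. It is then a sum of shifts of the $B_w$ with $w\in W_I$. By Krull–Schmidt,
$$\dim K_n\le\max_{w\in W_I}\operatorname{rank}B_w.$$
This holds for only finitely many $n$. By (5), the algebras $A_{M_n}$ with $n$ even fall into infinitely many equivalence classes. ∎

For the rest of this section, take $J=\emptyset$, $I_1=\{s\}$ and $I_2=\{t\}$, with $s,t\in S$ distinct. Then $M_n=\Omega^n$. The space $\Omega_Q$ is a sum of three lines, indexed by $e,s,t$.

**Lemma 11.** *If $1\le n<\operatorname{ord}(st)$, then $\Omega^n\notin\mathcal S$.*

*Proof.* The degree-zero part of $\Omega^n$ is spanned by $\omega^{\otimes n}$, where $\omega=(1\otimes1,-1\otimes1)$. If $\Omega^n$ were Soergel, this vector would lie in a single indecomposable summand, a shift of some $B_w$.

The components of $\omega$ at $s$ and $t$ are nonzero. So $\omega^{\otimes n}$ has nonzero components at the two distinct elements $sts\cdots$ and $tst\cdots$ of length $n$. Both are then at most $w$, which forces $\ell(w)>n$. But the support of $\Omega^n$ contains only elements of length at most $n$. ∎

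**Proposition 12.** *The algebra $A_\Omega$ is connected, separable and non-parabolic, and $A_\Omega\cong R\oplus B_sB_t\oplus B_tB_s$ as a bimodule. If $st$ has infinite order, the $A_{\Omega^n}$ for $n\ge0$ are pairwise inequivalent connected objects of type $\emptyset$.*

*Proof.* We have $m_\Omega=1_{\{e,s,t\}}$, so $\Omega$ is endo-Soergel. By Lemma 11 and Theorem 1(c), $A_\Omega$ is not parabolic.

Since $X_iX_i^*\cong X_i\oplus X_i^*$, we have
$$X\oplus X\Omega^*\cong XX^*\cong X\oplus X^*\oplus B_sB_t\oplus B_tB_s.$$
Cancelling summands and using (4) identifies $\Omega\Omega^*$ as claimed.

If $st$ has infinite order, the Cayley graph of $\langle s,t\rangle$ is a line. For $w\in\langle s,t\rangle$, the multiplicity $m_{\Omega^n}(w)$ is then the coefficient of $q^{\ell(w)}$ in $(q^{-1}+1+q)^n$. It vanishes for all other $w$. These coefficients decrease weakly with $\ell(w)$, so (E3) holds. Now apply (5) and Lemma 11. ∎

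## 6. Types with only one object

The next lemma is known; we include a short proof.

**Lemma 13.** *If $W$ is finite and $B\in\mathcal S$, then $B_{[e]}$ is a free $R$-module.*

*Proof.* We use [S, Proposition 5.7]: the class $\mathcal F_\Delta$ of bimodules with a standard filtration is stable under $B_s\otimes_R-$, which multiplies the $\Delta$-character by a fixed element of the Hecke algebra. For $N\in\mathcal F_\Delta$, the top quotient $\Gamma^eN$ of the filtration is the image of $N$ in $N^e_Q$. It is free, its graded rank is read off from the character, and it is a quotient of $N_{[e]}$.

Let $P=R\otimes_{R^W}R\in\mathcal S$ and $P'=\ker(P\to R)$. Since $R=\Gamma^eP$, we have $P'\in\mathcal F_\Delta$, and the characters of $P'$ and $R$ add up to that of $P$.

We may assume that $B$ is a product of $B_s$'s. Then characters are also additive on
$$0\to BP'\to BP\to B\to0.$$
The bimodule $BP=B\otimes_{R^W}R$ is a sum of shifts of $P$, so $(BP)_{[e]}=\Gamma^e(BP)$. By right exactness, $B_{[e]}=\Gamma^e(BP)/\Gamma^e(BP')$. This has the same Hilbert series as its quotient $\Gamma^eB$, so the two are equal. ∎

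**Proof of Theorem 3.** The second assertion is Proposition 10 with $I=S$.

For the first, let $Z=R^J=R^W[z]$. By Nakayama's lemma we may take $z$ homogeneous. Let $w_1,\dots,w_p$ be the minimal representatives of $W_J\backslash W$. The Hilbert series of $Z/R^W_+Z$ is $\sum_iq^{2\ell(w_i)}$, so the lengths $\ell(w_i)$ are distinct. Every $w_i\neq e$ covers another minimal representative, so we may order them as a Bruhat chain $w_1<\dots<w_p$.

Let $M$ be endo-Soergel of type $J$. By (E3), $R^W$ acts centrally on $M$. As $M$ is free over $R^W$, it is maximal Cohen–Macaulay over $R$, hence free over $R$.

By the Frobenius property, both $\operatorname{Hom}_R(M,R)$ and $M^*$ are shifts of $\operatorname{Hom}_{R^W}(M,R^W)$. So, up to shift,
$$\operatorname{End}_R(M)/[z,\operatorname{End}_R(M)]\ \cong\ M\otimes_{R\otimes Z}M^*\ \cong\ (A_M)_{[e]}.$$
This is free over $R$ by Lemma 13. Hence forming the kernel of $\operatorname{ad}z$ commutes with $k\otimes_R-$. In other words, every $k[z]$-linear endomorphism of $k\otimes_RM$ lifts to a bimodule endomorphism of $M$.

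Let $N$ be an indecomposable summand of $M$. By this lifting property, the degree-zero endomorphism ring of $k\otimes_RN$ is local. So $k\otimes_RN$ is an indecomposable graded $k[z]$-module, hence cyclic. Up to shift, it follows that $N\cong R[T]/(g)$, where $g$ is monic and $T$ is right multiplication by $z$.

By (E3), $g$ divides $\prod_i(T-w_i^{-1}(z))$, whose roots are distinct. The $i$-th factor divides $g$ exactly when $m_N(w_i)\ne0$. By Lemma 8, $m_N$ is weakly decreasing. So $N$ is a shift of one of the $p$ bimodules
$$N_j=R[T]\Big/\prod_{i\le j}\bigl(T-w_i^{-1}(z)\bigr),\qquad1\le j\le p.$$

Now apply this conclusion to the direct sum of the $p$ indecomposable singular Soergel $(R,R^J)$-bimodules, which is endo-Soergel by Lemma 8. Its summands are pairwise non-isomorphic up to shift, so they exhaust the $N_j$. Thus every $N_j$ is singular Soergel. Hence so is every endo-Soergel bimodule of type $J$, and Theorem 1 finishes the proof. ∎

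**Proof of Theorem 2.** If $|S|\le1$, each $R^J$ is generated by one element over $R^W$, and Theorem 3 applies.

Otherwise choose distinct $s,t\in S$. If $st$ has finite order, put $I=\{s,t\}$. Then $\dim V/V^{W_I}=2$, so $R$ is not generated by one element over $R^I$, and Proposition 10 applies with $J=\emptyset$. If $st$ has infinite order, use Proposition 12. That proposition also gives the explicit example in both cases. ∎

## References

[A] J. L. Alperin, *A construction of endo-permutation modules*, J. Group Theory 4 (2001), 3–10.

[D] E. C. Dade, *Endo-permutation modules over $p$-groups, I*, Ann. of Math. 107 (1978), 459–494.

[DR] C. Douglas, D. Reutter, *Fusion 2-categories and a state-sum invariant for 4-manifolds*, arXiv:1812.11933.

[EH] B. Elias, M. Hogancamp, *Categorical diagonalization of full twists*, arXiv:1801.00191.

[EW] B. Elias, G. Williamson, *The Hodge theory of Soergel bimodules*, Ann. of Math. 180 (2014), 1089–1136.

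[GJF] D. Gaiotto, T. Johnson-Freyd, *Condensations in higher categories*, arXiv:1905.09566.

[H] J. E. Humphreys, *Reflection Groups and Coxeter Groups*, Cambridge University Press, 1990.

[MMMTZ] M. Mackaay, V. Mazorchuk, V. Miemietz, D. Tubbenhauer, X. Zhang, *Simple transitive 2-representations of Soergel bimodules for finite Coxeter types*, arXiv:1906.11468.

[MMV] M. Mackaay, V. Miemietz, P. Vaz, *Almost finitary birepresentation theory and applications to affine Soergel bimodules*, arXiv:2604.20604.

[Rec] I. Recio, *Higher idempotent completion for Soergel bimodules*, arXiv:2508.00767.

[Rei] I. Reiner, *Maximal Orders*, Academic Press, 1975.

[S] W. Soergel, *Kazhdan-Lusztig-Polynome und unzerlegbare Bimoduln über Polynomringen*, J. Inst. Math. Jussieu 6 (2007), 501–525.

[T] J. Tate, *Homology of Noetherian rings and local rings*, Illinois J. Math. 1 (1957), 14–27.

[W] G. Williamson, *Singular Soergel bimodules*, Int. Math. Res. Not. (2011), 4555–4632.
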